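\documentclass{appolb}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\begin{document}
\title{
Sudakov-independent bounds on saturation\\ in dijet production in p-A collisions
}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, at leading power, the nuclear modification factor $R$ of
central-forward and forward-forward dijets at $\Delta\phi=\pi$ is the Laplace
transform, in the nuclear thickness, of a positive measure. This holds after
any amount of nonlinear evolution and for every Sudakov factor that satisfies
one simple inequality. The proof covers all partonic channels for the BK
equation with fixed coupling. For high energy factorization and for the quark
channel it also covers running coupling and the JIMWLK equation. It follows
that $R<1$ and that results for different nuclei obey bounds, such as
$R_{\rm pO}\le R_{\rm pPb}^{\,0.3}$, which depend only on the nuclear
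thicknesses. We also bound $R$ in terms of diffraction on the proton. At fixed
coupling, we prove that evolution makes the suppression decrease more slowly
than any power of the Sudakov width.
\end{abstract}

\section{Introduction}

A pair of jets, at least one of which is forward, probes the gluons of the
target at small $x$. When the jets are almost back-to-back, the transverse
momentum of those gluons can be as low as the saturation scale.
Refs.~\cite{Sapeta,KS} used high energy factorization (HEF) to predict that the
peak at $\Delta\phi=\pi$ is about twice lower in p-Pb than in p-p collisions.
It was argued in~\cite{Sapeta} that Sudakov effects should largely cancel in
this ratio.

Since then, HEF has been extended to several transverse momentum dependent
(TMD) gluon distributions~\cite{DMXY,ITMD,ITMD2,MPR} and combined with Sudakov
resummation~\cite{MXY}. The resulting calculation~\cite{AlMashad} finds a
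suppression of about 20\% for the most forward jets. Recent work treats
dihadrons~\cite{Caucal} and heavy flavours~\cite{Gao,SSZ,Wang}, and includes a
numerical scan over the nuclear thickness~\cite{Wang}. These predictions are
numerical. Each refers to a particular initial condition and a particular
Sudakov factor, and neither of them is well known.

In this paper we derive properties of the peak which hold for whole classes of
these inputs at once. Even the sign of the effect needs a proof, because
multiple scattering enhances the cross section in other regions of the
imbalance. Our starting point is the known representation of the dipole
amplitude as an average over scattering
eigenstates~\cite{GW,Mueller,Kovchegov}, which also underlies the theory of
shadowing in total cross sections~\cite{FGS}. The new step is to show that the
height of the dijet peak inherits the positivity of this representation,
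although it involves a Fourier transform and derivatives of the amplitude. To
our knowledge, the resulting bounds on dijets have not been obtained before.

\section{Factorization at the back-to-back peak}
\label{sec:fact}

Let $P$ be the transverse momentum of the jets and $k$ their imbalance. At
leading power in $k/P$, the cross section per unit area of the target
is~\cite{DMXY,AlMashad}
\begin{equation}
  \frac{d\sigma}{dy_1dy_2\,d^2P\,d^2k}=\sum_c H_c
  \int\!\frac{d^2r}{(2\pi)^2}\,e^{-ik\cdot r}\,W_c(r)\,\Phi_c(r)\,.
  \label{eq:cs}
\end{equation}
The sum runs over partonic channels. The factor $H_c\ge0$ contains the matrix
element and the parton density of the projectile at the hard scale $\mu$, and
$W_c=e^{-\Omega_c}$ is the Sudakov factor. Both are independent of the target.

We take the large-$N_c$ gluon distributions of Eqs.~(3.1), (3.4) and
(3.12)--(3.16) of~\cite{ITMD2}, which were also used in~\cite{AlMashad}. In
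terms of the dipole $S$-matrix $S(r)$, define for $m=1,2$
\begin{equation}
  D_m=\frac{\nabla^2(1-S^m)}{m},\quad
  G_m=\frac{2S^m(1-S^2)}{r^2},\quad
  E=(\nabla S)^2-S\nabla^2S .
  \label{eq:blocks}
\end{equation}
Up to a common constant, the distributions in coordinate space are
${\cal F}^{(1)}_{qg}=D_1$, ${\cal F}^{(2)}_{qg}=G_1$,
${\cal F}^{(1,2)}_{gg}=(E\pm D_2)/2$ and ${\cal F}^{(6)}_{gg}=G_2$. The
on-shell hard factors, with $z=-\hat u/\hat s$, then give
\begin{equation}
\begin{gathered}
  \Phi_{qg\to qg}=z^2D_1+G_1\,,\qquad
  \Phi_{gg\to q\bar q}=\tfrac12E+\tfrac12(1-2z)^2D_2\,,\\
  \Phi_{gg\to gg}=\Phi_{gg\to q\bar q}+G_2\,.
\end{gathered}
  \label{eq:channels}
\end{equation}
All coefficients are non-negative. The HEF formula of~\cite{Sapeta} corresponds
to $\Phi_c=D_1$ in every channel.

The component of $k$ perpendicular to the jets is $k_x=P(\pi-\Delta\phi)$. We
set it to zero and integrate over $k_y$. The height of the peak is then
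\begin{equation}
  \sigma=\sum_c h_c\int_0^\infty\! dr\,W_c(r)\,\Phi_c(r)\,,\qquad h_c\ge0\,.
  \label{eq:peak}
\end{equation}
From now on the sum may also include integration over bins in $P$, $y_1$ and
$y_2$. We make the usual regularity assumptions. The functions $S$ and $W$ are
twice differentiable, $W$ and $r\partial_rW$ are bounded, and $1-S$ and
$r\partial_rS$ are bounded and are $O(r^p)$ at small $r$ for some $p>1$.

Let a prime denote the derivative with respect to $\rho=\ln r$, and put
$\omega=W/r$. Since $\nabla^2f=f''/r^2$, two integrations by parts give
\begin{equation}
\begin{aligned}
  \int_0^\infty\! dr\,W D_m&=\frac1m\int\! d\rho\;\omega''\,(1-S^m)\,,\\
  \int_0^\infty\! dr\,W G_m&=2\int\! d\rho\;\omega\,S^m(1-S^2)\,,
\end{aligned}
  \label{eq:parts}
\end{equation}
where the second line is only a change of variable. In terms of $u=r^2$,
\begin{equation}
  \omega''=\omega\left[1-4u^2\,\partial_u^2\Omega
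  +4u^2(\partial_u\Omega)^2\right].
  \label{eq:omega}
\end{equation}
The first term comes from the factor $1/r$ in $\omega$, and hence from the
integration over $k_y$. It would be absent at $k=0$. We shall assume that
\begin{equation}
  u^2\,\partial_u^2\Omega\le\tfrac14\,.
  \label{eq:cond}
\end{equation}
Then $\omega''\ge0$. Since $\omega\to0$ at large $r$, we also have
$\omega'\le0$.

Condition~(\ref{eq:cond}) is preserved when a concave function of $u$ is added
to $\Omega$. This covers the usual non-perturbative terms
$g_1r^2+g_2\ln(r/r_*)$ with arbitrary $g_{1,2}\ge0$, where
$r_*^2=u/(1+u/b_{\max}^2)$. It also covers a Gaussian resolution or weight in
$\pi-\Delta\phi$, which adds a term linear in $u$.

It remains to check the perturbative part. We take it from Eqs.~(6) and (7)
of~\cite{AlMashad}, switched off at small $r$ with the modified logarithm
of~\cite{Bozzi}:
\begin{equation}
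  \Omega=\int_0^L\! dl\,a(l)\,(l-\beta),\quad
  a=\frac{C}{\pi}\alpha_s(\mu^2e^{-l}),\quad
  L=\ln\Big(1+\frac{\mu^2r_*^2}{4e^{-2\gamma_E}}\Big).
  \label{eq:sud}
\end{equation}
For five flavours, $(C,\beta)=(\frac{13}3,\frac{47}{52})$ for $qg\to qg$ and
$(6,\frac{23}{24})$ for $gg\to gg$, the two channels kept in~\cite{AlMashad}.
Let the one-loop coupling satisfy $\alpha_s\le0.3$. This is so for
$b_{\max}=0.5$~GeV$^{-1}$ and $\mu\ge10$~GeV, because the scale then stays
above 2.1~GeV. We have $a<0.58$ and $0<\eta\equiv\partial_l\ln a<0.2$. With
$v=1-e^{-L}$ and $y=u/(u+b_{\max}^2)$, the chain rule gives
\begin{equation}
  u^2\partial_u^2\Omega=(1-y)^2\,av^2\big[1-(1-\eta)(L-\beta)\big]
  +2y(1-y)\,av\,(\beta-L)\,.
\end{equation}
As $\beta<1$, the square bracket is at most $\max(2-L,\,1.8-0.8L)$. The product
of this function with $v^2$ is largest at $e^L=5.5-2L$, i.e.\ at
$L\simeq1.16$, where it is below 0.42. Furthermore $v(\beta-L)\le1/4$, because
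$0\le v\le L$. Since $0.58\times0.42<1/4$, the right-hand side is at most
$(1-y^2)/4$, and Eq.~(\ref{eq:cond}) holds.

\section{Dipole amplitude in proton and nucleus}
\label{sec:dipole}

We describe the nucleus as a uniform disc which is $n$ times thicker than the
proton and has $A/n$ times its area. For the radii used in~\cite{Sapeta},
$n=A^{1/3}$. The initial condition at $Y=\ln(x_0/x)=0$ is $S=e^{-n\Gamma(r)}$
with $\Gamma\ge0$. The nuclear modification factor of the peak is
\begin{equation}
  R(n)=\frac{\sigma(n)}{n\,\sigma(1)}\,.
\end{equation}
We need one property of the evolution. For each $r$ and $Y$ there is a random
variable $X\ge0$, whose distribution does not depend on $n$, such that
\begin{equation}
  S(r,Y)=\big\langle e^{-nX}\big\rangle\,.
  \label{eq:eigen}
\end{equation}

Consider first the BK equation~\cite{Balitsky,Kovchegov},
\begin{equation}
  \partial_YS(r)=\int\! d^2r_1\,K(r,r_1,r_2)
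  \left[S(r_1)S(r_2)-S(r)\right],\qquad \vec r_2=\vec r-\vec r_1\,,
  \label{eq:bk}
\end{equation}
with any $K\ge0$. At fixed coupling,
$K=\bar\alpha_sr^2/(2\pi r_1^2r_2^2)$. Balitsky's running coupling
kernel~\cite{Balitsky2} is also non-negative. Indeed, with
$\zeta=\alpha_s(r_1)/\alpha_s(r_2)$, it is proportional to
\begin{equation}
  \frac{r^2}{r_1^2r_2^2}+\frac{\zeta-1}{r_1^2}+\frac{\zeta^{-1}-1}{r_2^2}
  \ \ge\ \Big(\frac{\zeta^{1/2}}{r_1}-\frac{\zeta^{-1/2}}{r_2}\Big)^2,
\end{equation}
where we used $r\ge|r_1-r_2|$. We regulate $K$ so that $\int d^2r_1K$ is
bounded. At fixed coupling we use the scale invariant cut $r_{1,2}>\epsilon r$.
Following~\cite{Mueller,Kovchegov}, let dipoles split independently at the rate
$K$, and put
\begin{equation}
  X=\sum_i\Gamma(r_i)\,,
  \label{eq:X}
\end{equation}
where the sum runs over the dipoles present at rapidity $Y$. Conditioning on
the first splitting shows that $\langle e^{-nX}\rangle$ solves
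Eq.~(\ref{eq:bk}). The bounded solution is unique, which proves
Eq.~(\ref{eq:eigen}).

At finite $N_c$, Eq.~(\ref{eq:eigen}) is suggested by the picture in which the
projectile wave function evolves~\cite{KL}. It can be proved directly. On a
finite lattice, one JIMWLK step for the Wilson lines reads~\cite{LM}
\begin{equation}
  V\to g({\rm Ad}_V\xi)^{-1}\,V\,g(\xi)\,,\qquad
  g_x(\xi)=\exp\Big(i\sum_{z,j}w^j_{xz}\,\xi^j_z\Big)\,.
\end{equation}
Here $\xi$ is Gaussian white noise in the Lie algebra and
$({\rm Ad}_V\xi)_z=V_z\xi_zV_z^\dagger$. The real kernel $w$ may contain a
running coupling in the square root prescription.

Suppose that $F(V)=\langle\psi|\pi(V)|\psi\rangle$, where $\psi$ is a unit
vector in a unitary representation $\pi$ of $\prod_xSU(N_c)$. The dipole
${\rm tr}(V_xV_y^\dagger)/N_c$ has this form, with $\psi$ the $q\bar q$
singlet. On vector-valued functions of $\xi$, define
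\begin{equation}
  \Psi(\xi)=\pi(g(\xi))\,\psi\,,\qquad
  [\Pi(V)\Psi](\xi)=\pi(V)\,\Psi({\rm Ad}_V^{-1}\xi)\,.
\end{equation}
The Gaussian measure is invariant under ${\rm Ad}_V$. Hence $\Pi$ is again a
unitary representation, and
\begin{equation}
  \langle\Psi|\Pi(V)|\Psi\rangle=
  \big\langle F\big(g({\rm Ad}_V\xi)^{-1}Vg(\xi)\big)\big\rangle_\xi\,.
\end{equation}
The form of $F$ is therefore preserved by any number of steps. The initial
ensemble is $V_x={\rm P}\exp\,i\!\int_0^nd\tau\,\alpha_x^a(\tau)t^a$, where
$\alpha$ is Gaussian with covariance
$\delta^{ab}\delta(\tau-\tau'){\cal G}_{xy}$~\cite{MV}. The average of $\pi(V)$
over it is $e^{-nB}$, where $B=\frac12\sum{\cal G}_{xy}T^a_xT^a_y\ge0$ and
$T_x^a$ are the generators of $\pi$. The spectral decomposition of $B$ gives
Eq.~(\ref{eq:eigen}).

A function of $n>0$ is the Laplace transform of a positive measure if and only
if it is completely monotone, i.e.\ $(-\partial_n)^jf\ge0$ for all $j\ge0$.
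This class is closed under finite pointwise limits~\cite{SSV}. The
representations derived here therefore survive the removal of the regulators
whenever the limit exists.

\section{Suppression of the dijet peak in p-A collisions}
\label{sec:results}

Our main result is the following.

\medskip\noindent
{\bf Theorem.} {\it Let the Sudakov factors satisfy Eq.~(\ref{eq:cond}). For
every $Y\ge0$ there is a probability measure $\nu$, independent of $n$ and not
concentrated at $t=0$, such that
\begin{equation}
  R(n)=\int_0^\infty\! d\nu(t)\,e^{-(n-1)t}
  \label{eq:main}
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(a)] HEF, or the channel $qg\to qg$ of Eq.~(\ref{eq:channels}), with $S$
given by the BK equation with any $K\ge0$ and $\Gamma\ge0$, or by the JIMWLK
equation of Section~\ref{sec:dipole}.
\item[(b)] The sum of all channels of Eq.~(\ref{eq:channels}), with $S$ given
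by the BK equation with fixed coupling, provided that $\Gamma=O(r^p)$ at small
$r$, $p>1$, and
\begin{equation}
  0<\Gamma'\le{\rm const}\cdot\Gamma\,,\qquad
  0\le\Gamma''\le{\rm const}\cdot\Gamma\,.
  \label{eq:gamma}
\end{equation}
\item[(c)] All channels at finite $N_c$, with the exact operator distributions
of~\cite{MPR} in place of Eq.~(\ref{eq:blocks}), for fixed coupling JIMWLK
evolution, $\Gamma\propto r^2$, and $W_c$ positive superpositions of Gaussians.
\end{itemize}}

\medskip
Condition~(\ref{eq:gamma}) holds for the standard initial condition
$\Gamma\propto r^{2\gamma}{\cal L}$, with ${\cal L}=\ln(e+1/\Lambda r)$ and
$\gamma\ge1$. To see this, put $q=1/(1+e\Lambda r)$, so that $0<q<1<{\cal L}$.
Then $\Gamma'/\Gamma=2\gamma-q/{\cal L}$ and
$\Gamma''/\Gamma=4\gamma(\gamma-q/{\cal L})+q(1-q)/{\cal L}$.

\medskip\noindent
{\it Proof.} It suffices to show that each term of $\sigma(n)/n$ is the Laplace
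transform of a positive measure. Multiplying the sum of these measures by
$e^{-t}/\sigma(1)$ gives $\nu$.

(a) Let $X_1,X_2,\dots$ be independent copies of $X$, and put
$Z_m=X_1+\dots+X_m$ and $Z_0=0$. Eq.~(\ref{eq:eigen}) gives
$S^m=\langle e^{-nZ_m}\rangle$. For $m<l$ we therefore have
\begin{equation}
  \frac{S^m-S^l}{n}=\int_0^\infty\! dt\,e^{-nt}\;
  {\rm Prob}\,(Z_m\le t<Z_l)\,.
\end{equation}
The weights $\omega''$ and $\omega$ in Eq.~(\ref{eq:parts}) are non-negative.
This proves the claim for all terms $D_m$ and $G_m$. Their measures have
densities, so they are not concentrated at $t=0$.

(b) Only the term $E$ remains. At fixed coupling, the cascade of a dipole of
size $r$ is a dilated cascade of a dipole of unit size. We can thus write
$X(\rho)=\sum_i\Gamma(e^\rho\ell_i)$, where the $\ell_i$ do not depend on
$\rho$. Each realization of $X(\rho)$ then satisfies Eq.~(\ref{eq:gamma}). We
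put $Z=X_1+X_2$ and symmetrize in the two copies:
\begin{equation}
  r^2E=S'^2-SS''=\frac n2\Big\langle
  \big[Z''-n(X_1'-X_2')^2\big]\,e^{-nZ}\Big\rangle\,.
  \label{eq:E}
\end{equation}
By Eq.~(\ref{eq:gamma}), the averaged quantity is bounded in modulus by a
constant times $1-e^{-nZ}$. This allows us to differentiate under the average
and to exchange it with the integral over $\rho$.

The bracket in Eq.~(\ref{eq:E}) has no definite sign. However, its second term
multiplied by $e^{-nZ}$ equals $J\,\partial_\rho e^{-nZ}$, where
$J=(X_1'-X_2')^2/Z'$. We integrate this term by parts. The boundary term
$\omega Je^{-nZ}$ vanishes at both ends, because
$0\le J\le Z'\le{\rm const}\cdot Z$. We obtain
\begin{equation}
  \frac1n\int_0^\infty\! dr\,WE=\frac12\Big\langle\int\! d\rho\,
  \big[\,\omega\,(Z'-J)'-\omega'J\,\big]\,e^{-nZ}\Big\rangle\,.
  \label{eq:Epos}
\end{equation}
Now $Z'-J=4X_1'X_2'/Z'$, and hence
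\begin{equation}
  (Z'-J)'=\frac{4\,(X_1''X_2'^2+X_2''X_1'^2)}{Z'^2}\ge0\,.
\end{equation}
Since $\omega'\le0$, the bracket in Eq.~(\ref{eq:Epos}) is non-negative. It
does not depend on $n$, so the claim follows.

(c) Here geometric scaling~\cite{GS} in the thickness is exact. For
${\cal G}_{xy}\propto x\cdot y$, the initial ensemble of thickness $n$ is that
of the proton with all distances multiplied by $\sqrt n$. Evolution with fixed
coupling commutes with dilations. Each $\Phi_c$ is a correlator of Wilson lines
with two derivatives, so
\begin{equation}
  \Phi_c(r;n)=n\,\Phi_c(\sqrt n\,r;1)\,.
  \label{eq:scaling}
\end{equation}
The Fourier transform $\hat\Phi_c(k)$ of $\Phi_c(r;1)$ is an averaged squared
amplitude, and is therefore non-negative. For $W=e^{-sr^2}$,
\begin{equation}
  \frac1n\int_0^\infty\! dr\,W\,\Phi_c(r;n)=
  \sqrt{\frac{\pi}{4s}}\int\! d^2k\;\hat\Phi_c(k)\,e^{-nk_x^2/4s}\,.
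\end{equation}
This has the required form with $t=k_x^2/4s$, and so does any positive
superposition in $s$. \hfill$\square$

\subsection{Comparison of different nuclei}

Eq.~(\ref{eq:main}) shows that $R$ is strictly decreasing and log-convex in
$n$. For $1<n_1<n_2$, Jensen's inequality gives
\begin{equation}
  R(n_2)<R(n_1)\le R(n_2)^{\theta}<1\,,\qquad
  \theta=\frac{n_1-1}{n_2-1}\,.
  \label{eq:AA}
\end{equation}
In HEF, $nR(n)$ is also concave, by Eqs.~(\ref{eq:parts}) and
(\ref{eq:eigen}). This gives the further lower bound
\begin{equation}
  n_1R(n_1)\ge1-\theta+\theta\,n_2R(n_2)\,.
\end{equation}
The initial condition, the kernel, $x$ and the Sudakov factor have all dropped
out. The two nuclei only have to be compared in the same kinematics.

For oxygen and lead with $n=A^{1/3}$ we have $\theta\simeq0.31$. If
$R_{\rm pPb}=0.5$, as in~\cite{Sapeta}, HEF requires
$0.63\le R_{\rm pO}\le0.81$. If $R_{\rm pPb}=0.8$, as in~\cite{AlMashad}, each
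case of the theorem requires $0.80\le R_{\rm pO}\le0.94$. A violation could not
be repaired by refitting any of these inputs within the classes above.

\subsection{Bounds from diffraction on the proton}

The relation between shadowing and diffraction~\cite{Gribov,FGS} carries over
to the dijet peak. Consider case (a) with $n\ge2$, and put $T=1-e^{-X}$. The
Good-Walker ratio of the coherent diffractive and total dipole-proton cross
sections is $f(r)=\langle T^2\rangle/2\langle T\rangle$~\cite{GW,MM}. Denoting
by $S_A$ and $S_p$ the $S$-matrices for the thicknesses $n$ and 1, we have
\begin{equation}
  \frac{1-S_A}{n(1-S_p)}=\frac{\langle T\chi(T)\rangle}{\langle T\rangle}\,,
  \qquad \chi(T)=\frac{1-(1-T)^n}{nT}\,.
  \label{eq:ratio}
\end{equation}
The function $\chi(T)=\int_0^1ds\,(1-sT)^{n-1}$ is convex, so it lies below its
chord $1-(1-1/n)T$. The corresponding ratio for $G_1$ is Eq.~(\ref{eq:ratio})
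multiplied by $S_A(1+S_A)/[S_p(1+S_p)]\le1$. Let $\bar f$ be the average of
$f(r)$ weighted with the non-negative integrand of the p-p peak, written as in
Eq.~(\ref{eq:parts}). Then
\begin{equation}
  R\le1-2\Big(1-\frac1n\Big)\bar f\,,\qquad\text{and in HEF also}\quad
  R\ge\chi(2\bar f)\,.
  \label{eq:diff}
\end{equation}
The second bound is Jensen's inequality for the weight $\omega''\,T$. Note that
$\bar f$ refers to the proton alone, and that $f\ge(1-S_p)/2$. As an
illustration, $\bar f=0.1$ would confine $R_{\rm pPb}$ in HEF between 0.61 and
0.84.

\subsection{Dependence on the Sudakov width}

For $W=1$, Eq.~(\ref{eq:scaling}) gives $R=n^{-1/2}$ at every $Y$. This is 0.41
for lead, close to the factor of two found in~\cite{Sapeta}. The value itself
does depend on the Sudakov factor. Take $W=e^{-\kappa^2r^2/4}$ and HEF at
$Y=0$, with $\Gamma=Q_0^2r^2/4$. The integral~(\ref{eq:peak}) is Gaussian and
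gives
\begin{equation}
  R=\frac{2+n\lambda}{2+\lambda}
  \left(\frac{1+\lambda}{1+n\lambda}\right)^{3/2},\qquad
  \lambda=\frac{Q_0^2}{\kappa^2}\,.
\end{equation}
At large $\kappa$ the suppression is a power correction,
$1-R\simeq(n-1)Q_0^2/\kappa^2$.

Evolution changes this. Consider case (b) with the same $W$, and let
$\Gamma=O(r^{2-\delta})$ at small $r$ for every $\delta>0$, as is true for the
standard initial condition. We claim that for all $Y>0$, $n>1$ and
$0<\delta<1$, there is a constant $c>0$, independent of the cut $\epsilon$,
such that
\begin{equation}
  1-R\ \ge\ c\,\kappa^{-\delta}\qquad\text{at large }\kappa\,.
  \label{eq:slow}
\end{equation}

We first bound $\sigma(1)$. By Eq.~(\ref{eq:X}),
$1-S_p\le{\rm const}\,\langle\sum_ir_i^{2-\delta}\rangle$. This average obeys
the BFKL equation, of which $r^{2-\delta}$ is an eigenfunction with a finite
eigenvalue. Hence $1-S_p\le{\rm const}\cdot r^{2-\delta}$.
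Eqs.~(\ref{eq:parts}), (\ref{eq:omega}) and (\ref{eq:E}) then give
$\sigma(1)\le{\rm const}\cdot\kappa^{\delta-1}$.

Next we bound $n\sigma(1)-\sigma(n)$. By the proof of the theorem, every term
contributes a non-negative amount to this difference. The term $D_1$ gives a
positive multiple of $\int d\rho\,\omega''\langle\Delta(X)\rangle$, where
$\Delta(X)=n(1-e^{-X})-(1-e^{-nX})$ is positive and increasing for $X>0$. Fix
a size $r_0$. Then $\langle\Delta(X)\rangle$ is at least $\Delta(\Gamma(r_0))$
times the probability that the cascade ends with a dipole larger than $r_0$.

To bound this probability for $r<r_0$, follow the larger daughter at each
splitting. Its size is multiplied by factors $\ell\ge1/2$ which form a Poisson
process. We also have $\ell\ge1-\min(r_1,r_2)/r$. The mean of
$\sum_{\ell<1}\ln(1/\ell)$ is therefore bounded by a constant $d$, uniformly in
$\epsilon$, and this sum is at most $2d$ with probability at least $1/2$.
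Independently, factors $\ell>M\ge2$ occur at a rate of at least
$\bar\alpha_s/8M^2$. Choosing $M=2e^{2d}r_0/r$, we find
$\langle\Delta(X)\rangle\ge{\rm const}\cdot r^2$. Since $\omega''\ge\omega$ for
Gaussian $W$, it follows that
$n\sigma(1)-\sigma(n)\ge{\rm const}/\kappa$. Dividing by $n\sigma(1)$ proves
Eq.~(\ref{eq:slow}).

The mechanism, shadowing generated by evolution at short distances, is known
from asymptotic studies of single inclusive spectra~\cite{KKT,IIT}. For dijets,
it means that a width $\kappa$ large enough to hide the nuclear broadening does
not reduce the suppression to a power correction. Suppression without visible
broadening is also what ATLAS finds for forward-forward conditional
yields~\cite{ATLAS}.

\section{Conclusions}

We proved that the nuclear modification of the back-to-back dijet peak is a
completely monotone function of the nuclear thickness. The numerical value of
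the suppression depends on the Sudakov factor. Its sign, its growth with the
thickness and the inequalities~(\ref{eq:AA}) do not. The latter can be tested
by comparing p-O and p-Pb collisions.

The results are exact statements about the leading power
formula~(\ref{eq:cs}). They do not include corrections in $k/P$ or colour
mixing by soft gluons. Nor do they cover the kinematic constraint and the DGLAP
terms of the equation used in~\cite{Sapeta,AlMashad}. Outside case (c), the
terms $G_m$ rely on the mean-field form of the Weizs\"acker-Williams
distribution from~\cite{ITMD2}. For the gluon channels with running coupling
the proof is incomplete by one term: there $E=D_2+2(\nabla S)^2$, and we do not
control $(\nabla S)^2$.

\end{document}
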